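# Bosonic State Tomography with Independent Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a tomography algorithm for an $n$-mode bosonic state obtained by applying an unknown Gaussian unitary to a product of unknown single-mode states. Pure states of this form, called Gaussian-entanglable, were known to be learnable from polynomially many copies, but the general algorithm takes exponential time. We prove that $(H/\epsilon)^{O(E+1)}$ copies and time suffice to reach trace distance $\epsilon$, where $E$ bounds the mean photon number of each input and $H$ bounds the total energy. For bounded $E$ this is polynomial, with no assumption of a spectral gap or of non-Gaussianity. The same algorithm handles mixed inputs in quasi-polynomial time, and uses only single-mode heterodyne and homodyne detection. We also show that the dependence on $E$ cannot be removed, unless quantum computers can efficiently recognize rotations of $\mathbb Z^n$ from short bases.

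## 1. Introduction

A pure state of $n$ bosonic modes is *Gaussian-entanglable* (GE) if it equals $U(\psi_1\otimes\cdots\otimes\psi_n)$ for a Gaussian unitary $U$ and single-mode states $\psi_i$. This class, introduced by Zhao, Liao, Mele, Chabaud and Zhuang [21], contains pure Gaussian states, the outputs of boson sampling, entangled cat states and multimode Gottesman–Kitaev–Preskill (GKP) states. Tomography of a general state of bounded energy needs exponentially many copies [17]. For GE states, polynomially many copies suffice [21]. However, the reconstruction searches through a net of interferometers and takes exponential time, as pointed out in [14].

We ask when the reconstruction can be done in polynomial time, and we treat this as a problem of independent component analysis (ICA). The answer is positive whenever the inputs have bounded mean photon number. Without such a bound it is negative, under a lattice assumption.

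### 1.1. Prior work

Gaussian states, and Gaussian states doped with few non-Gaussian gates, can be learned efficiently [17]. If the covariance matrix of a GE state has well-separated symplectic eigenvalues, its Williamson decomposition reveals $U$ [21]. This fails in the basic case of identical inputs.

Iosue et al. [14] use fourth moments to obtain a polynomial-time algorithm when all inputs are Fock states. They suggest other input states, even known ones, as a direction for further work. Zhao and Zhuang [22] study the learning of non-Gaussian unitaries, where the learner may choose the probe states. Analogous state-learning problems have recently been solved for Clifford circuits [1, 11] and for families of fermionic magic states [2, 12]. To our knowledge, no polynomial-time algorithm was known for arbitrary bosonic inputs, even with $E\le 1$.

Our scheme comes from the density estimator of Kubal, Campbell and Robeva [15]. They estimate the independent directions from one batch of samples and the univariate marginals from another. Their error is bounded by the marginal errors plus a stability term for the misaligned directions. Their first stage requires either an eigenvalue gap or non-zero kurtosis, and neither is available here.

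We also borrow two tools from classical ICA. One is the Hessian of the log-characteristic function at random frequencies, due to Yeredor [20] and analyzed by Goyal, Vempala and Xiao [10]. The other is Gaussian damping [3].

### 1.2. Problem

We receive copies of
$$\rho=U_{S,\mu}\,(\rho_1\otimes\cdots\otimes\rho_n)\,U_{S,\mu}^\dagger, \tag{1.1}$$
where $U_{S,\mu}$ is the Gaussian unitary with symplectic matrix $S$ and displacement $\mu$. The parameters $S,\mu$ and the *inputs* $\rho_i$ are all unknown. The goal is to output a state of the form (1.1) within trace distance $\epsilon\in(0,1)$ of $\rho$. We assume $n\ge2$.

If an oracle supplied $(S,\mu)$, it would remain to solve $n$ single-mode problems. Without an oracle there are two obstacles. First, $S$ need not be identifiable: an interferometer acting on vacuum inputs leaves no trace. Second, an input can be far from Gaussian and still have vanishing third and fourth cumulants. We therefore do not try to recover $S$. We look for any frame in which $\rho$ is nearly a product.

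### 1.3. Summary of contributions

The main result is Theorem 3.9. It states that Algorithm 1 learns every pure GE state with $(H/\epsilon)^{O(E+1)}$ copies and time, and every state (1.1) with $(H/\epsilon)^{O((E+1)^2\log(H/\epsilon))}$ copies and time. Squeezing and displacement enter only through $H$, and so may be polynomially large.

The main new ingredient is Theorem 3.8: purity replaces the non-Gaussianity assumption of ICA. A pure state that imitates a thermal state up to order $O(E+1)$ must be close to the vacuum. The reason is that such an imitation would produce more orthogonal vectors of low energy than one oscillator can hold. Consequently each input is either detected by the algorithm or is so nearly Gaussian that it need not be located.

Theorem 4.1 shows that a learner running in time $\mathrm{poly}(n,H)$ for all $E$ would solve a lattice isomorphism problem for which no polynomial-time algorithm is known.

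## 2. Set-up and algorithms

We fix notation first; see [19] for background. The quadratures $R=(x_1,p_1,\dots,x_n,p_n)$ satisfy $[R_j,R_k]=i\Omega_{jk}$, and $U_{S,\mu}^\dagger RU_{S,\mu}=SR+\mu$. Write $W(t)=e^{it\cdot R}$ and $\chi_\rho(t)=\operatorname{tr}\rho W(t)$. Let $\iota_i:\mathbb R^2\to\mathbb R^{2n}$ be the inclusion of mode $i$, and put $S_i=S\iota_i$.

For one mode, $a=(x+ip)/\sqrt2$ and $\mathsf N=a^\dagger a$, and $P_K$ projects onto the Fock states $|0\rangle,\dots,|K\rangle$. The thermal state $\tau_m$ with mean photon number $m$ has $\chi_{\tau_m}(u)=e^{-(m+1/2)|u|^2/2}$.

We write $d_{\rm tr}(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$, and $\|\cdot\|$ for the operator norm. The letters $c,C$ denote positive absolute constants. Running times count real arithmetic operations, elementary functions and spectral decompositions.

Heterodyne detection of all modes returns $X\in\mathbb R^{2n}$ with
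$$\varphi(t):=\mathbb Ee^{it\cdot X}=\chi_\rho(t)e^{-|t|^2/4}.$$
Any observable $t\cdot R$ can be measured by homodyning each mode at a suitable phase and taking a weighted sum of the outcomes.

**Energy assumption E1.** $\mathbb E|X|^4\le H^2$.

We have $\mathbb E|X|^4=4\operatorname{tr}\rho(\mathsf N_{\rm tot}+n)(\mathsf N_{\rm tot}+n+1)$, where $\mathsf N_{\rm tot}$ is the total photon number. So E1 is a second-moment bound on the energy, as in [21].

By absorbing single-mode Gaussian unitaries into $U_{S,\mu}$, we may assume that $\rho_i$ has mean zero and covariance $\nu_iI_2$. Put $m_i=\nu_i-\frac12=\operatorname{tr}\rho_i\mathsf N$. This normalization does not increase the mean photon number of any input.

**Energy assumption E2.** $m_i\le E$ for every $i$.

The covariance of $\rho$ is $V=\sum_i\nu_iS_iS_i^T$, and $\operatorname{tr}V+|\mu|^2+n=\mathbb E|X|^2\le H$. Since $\nu_i\ge\frac12$ and $\|S_i\|_F^2\ge2$, we get
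$$\|S\|^2=\|S^{-1}\|^2\le 2H,\qquad n\le 2\sum_i\nu_i\le H. \tag{2.1}$$
In particular we may take $E\le H$. Throughout,
$$\Lambda=C_0H/\epsilon,\qquad r_0=\frac1{4\sqrt H},\qquad r=\Lambda^{-2},\qquad \delta=\Lambda^{-c_1}.$$
Here $c_1$ and $C_0$ are large absolute constants, and $C_0$ is chosen last. We write $y\lesssim z$ if $y\le\Lambda^Cz$ with $C$ independent of $c_1$.

For $|t|\le r_0$ we have $|\varphi(t)-1|\le\frac14$. On this ball define
$$\mathcal G(t)=-\nabla^2\log\chi_\rho(t)=\frac{\mathbb E[XX^Te^{it\cdot X}]}{\varphi(t)}-\frac{\mathbb E[Xe^{it\cdot X}]\,\mathbb E[Xe^{it\cdot X}]^T}{\varphi(t)^2}-\frac I2, \tag{2.2}$$
and let $G=\operatorname{Re}\mathcal G+\operatorname{Im}\mathcal G$.

Since $\chi_\rho(t)=e^{i\mu\cdot t}\prod_i\chi_{\rho_i}(S_i^Tt)$, no factor vanishes on the ball. Let $F_i=-\log\chi_{\rho_i}$ be the continuous branch with $F_i(0)=0$, and let $g_i=\operatorname{Re}\nabla^2F_i+\operatorname{Im}\nabla^2F_i$. Then
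$$G(t)=S\Big(\bigoplus_i g_i(S_i^Tt)\Big)S^T,\qquad G(0)=V,\qquad g_i(0)=\nu_iI. \tag{2.3}$$
Thus every linear combination of the matrices $G(t)$ is block diagonal in the unknown frame. The algorithm perturbs $V$ by a random combination, in order to split its degenerate symplectic eigenvalues.

The algorithm has one free parameter $\kappa\in(0,1)$, which determines
$$h=\kappa^2\Lambda^{-5},\quad J=\lceil\Lambda^3h^{-4}\rceil,\quad \beta=\frac{\delta}{J\Lambda^2},\quad \gamma=\beta^2\kappa^2\Lambda^{-8},\quad \eta=\delta\gamma.$$
We also set $M=\lceil J\Lambda^7\eta^{-2}\rceil$, $K=\lceil\Lambda^8\rceil$ and $N=K^5$.

**Algorithm 1 (Proposed estimator).**

1. Heterodyne $M$ copies. Let $\hat\mu$ be the sample mean. Define $\hat G$ by replacing the expectations in (2.2), including $\varphi$, by sample averages.
2. Draw $t_1,\dots,t_J$ uniformly from the ball $|t|\le r_0$ and $\theta_1,\dots,\theta_J$ uniformly from $[-1,1]$, all independently. Set
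$$\hat B=\hat G(0)+\beta\sum_{l=1}^J\theta_l\big(\hat G(t_l)-\hat G(0)\big).$$
3. Compute a Williamson decomposition $\hat B=\hat S\hat D\hat S^T$, with $\hat S$ symplectic and $\hat D=\bigoplus_k\hat d_kI_2$. Abort if $\hat B$ is undefined or not positive definite.
4. For each $i$, take $N$ fresh copies. For each copy, draw $u$ uniformly from the disc $|u|^2\le48K$, put $t=\hat S^{-T}\iota_iu$, and measure $t\cdot R$. From the outcome $y$, form
$$Y=24K\,e^{i(y-\hat\mu\cdot t)}P_KW(-u)P_K.$$
Let $\hat\sigma_i$ be the density matrix on the range of $P_K$ closest in Frobenius norm to the average of these $Y$.
5. Output $\hat\rho=\hat U(\bigotimes_i\hat\sigma_i)\hat U^\dagger$, where $\hat U=U_{\hat S,\hat\mu}$.

The number of copies and the running time are both $(\Lambda/\kappa)^{O(1)}$.

## 3. Analysis and sample complexities

Section 3.1 gives the basic error bounds and a guarantee in terms of $\kappa$. Sections 3.2 and 3.3 analyze the two stages of the algorithm. Section 3.4 determines how small $\kappa$ must be.

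### 3.1. Error bounds and generic complexities

Write $\rho'=\hat U^\dagger\rho\hat U$ for the state in the estimated frame, and $\rho'_i$ for its single-mode marginals.

**Lemma 3.1 (Error bound on the proposed estimator).** *If $\rho'$ is within trace distance $\epsilon_1$ of some product state, then*
$$d_{\rm tr}(\hat\rho,\rho)\le(n+1)\epsilon_1+\sum_id_{\rm tr}(\hat\sigma_i,\rho_i').$$

*Proof.* Let $\bigotimes_i\pi_i$ be that product state. Taking partial traces gives $d_{\rm tr}(\pi_i,\rho'_i)\le\epsilon_1$. Now use the triangle inequality and the subadditivity of trace distance under tensor products. ∎

Small errors in the frame are controlled by the next lemma. It plays the role of the Hellinger stability lemma of [15], and bounds of this type are known [4]. A short proof is in Appendix A.1.

**Lemma 3.2 (Stability).** *If $A$ is symplectic and $\|A-I\|\le\frac12$, then every state $\sigma$ satisfies*
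$$d_{\rm tr}\big(U_{A,v}\sigma U_{A,v}^\dagger,\sigma\big)\le\big(3\|A-I\|^{1/2}+|v|\big)\big(\operatorname{tr}\sigma|R|^2\big)^{1/2}.$$

**Definition 3.3 (Flat states).** A single-mode state $\sigma$ with mean zero and covariance $(m+\frac12)I$ is *$\kappa$-flat* if $|\chi_\sigma(u)-\chi_{\tau_m}(u)|\le\kappa$ for all $|u|\le r$.

**Flatness assumption F($\kappa$).** Every $\kappa$-flat input $\rho_i$ satisfies $d_{\rm tr}(\rho_i,\tau_{m_i})\le\delta$.

**Theorem 3.4 (Generic guarantee).** *Under E1 and F($\kappa$), Algorithm 1 achieves $d_{\rm tr}(\hat\rho,\rho)\le\epsilon/2$ with probability at least $0.9$.*

The proof is in Appendix A.5. We show in Section 3.4 that F($\kappa$) holds automatically when $\kappa$ is small enough.

### 3.2. Single-mode estimation for the marginals

Step 4 is a form of homodyne tomography [16]. Its analysis is in Appendix A.2.

**Proposition 3.5 (Marginal error).** *Condition on steps 1–3, and suppose that $\|\hat S^{-1}\|^2\le5\Lambda^2$ and $|\hat\mu-\mu|\le1$. Then $\mathbb E\,d_{\rm tr}(\hat\sigma_i,\rho_i')\le C/\Lambda$ for every $i$.*

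### 3.3. Estimation of the frame

Let $B$ be the matrix in step 2 with $G$ in place of $\hat G$. By (2.3), $B=S(\bigoplus_iB_i)S^T$, where
$$B_i=\nu_iI+\beta\sum_l\theta_l\Delta_{il},\qquad\Delta_{il}=g_i(S_i^Tt_l)-\nu_iI.$$
The symplectic eigenvalues of $B$ are $d_i=\sqrt{\det B_i}$.

**Lemma 3.6 (Eigenvalue gaps).** *Under E1, we always have $\|B_i-\nu_iI\|\le\delta$. With probability at least $0.98$, we have $|d_i-d_j|\ge\gamma$ for every $i$ such that $\rho_i$ is not $\kappa$-flat and every $j\ne i$.*

Flat inputs may still have colliding eigenvalues, and step 3 may mix them. This does no harm, because a product of equal thermal states is invariant under interferometers.

**Proposition 3.7 (Near-product frame).** *Under E1 and F($\kappa$), with probability at least $0.97$ we have $\|\hat S^{-1}\|^2\le5\Lambda^2$ and $|\hat\mu-\mu|\le1$, and $\rho'$ is within trace distance $\lesssim\sqrt\delta$ of a product state.*

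These results are proved in Appendices A.3 and A.4.

### 3.4. Flat inputs and concrete bounds

**Theorem 3.8 (Flat states are nearly thermal).** *There is an absolute constant $C_1$ with the following property. Let $\sigma$ be $\kappa$-flat, with mean photon number $m\le E$. Then $d_{\rm tr}(\sigma,\tau_m)\le\delta$ in each of these cases:*

*(a) $\sigma$ is pure and $\kappa\le\Lambda^{-C_1(E+1)}$;*

*(b) $\sigma$ is arbitrary and $\kappa\le\Lambda^{-C_1(E+1)^2\log\Lambda}$.*

The proof is in Appendix A.6. It assumes nothing about the moments of $\sigma$ beyond the second. Our main result follows.

**Theorem 3.9 (Complexity of the proposed estimator).** *Let $\rho$ have the form (1.1) and satisfy E1 and E2. Given $H$, $E$ and $\epsilon$, one can output a state of the form (1.1) within trace distance $\epsilon$ of $\rho$, with probability at least $0.9$, using the resources in Table 1. If $\rho$ is pure, the output can be taken pure.*

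**Table 1.** Copies and time sufficient for trace distance $\epsilon$.

| Inputs | Copies and time |
|---|---|
| Arbitrary pure states | $(H/\epsilon)^{O(E+1)}$ |
| Arbitrary mixed states | $(H/\epsilon)^{O((E+1)^2\log(H/\epsilon))}$ |
| Fock states, for any $E$ | $(H/\epsilon)^{O(1)}$ |

*Proof.* The first two rows follow from Theorems 3.4 and 3.8.

For the third row, let $z=|u|^2/2$. The Fock state $|f\rangle$ has characteristic function $e^{-z/2}L_f(z)$, where $L_f$ is the Laguerre polynomial, while $\tau_f$ has $e^{-z/2}e^{-fz}$. For $fz\le1$,
$$e^{-fz}-L_f(z)=\tfrac14f(f+1)z^2+O(f^3z^3).$$
Taking $|u|=r$ and using $f\le\Lambda$, we see that only the vacuum is $\Lambda^{-9}$-flat. So F($\Lambda^{-9}$) holds.

Finally, if $\rho$ is pure and $d_{\rm tr}(\hat\rho,\rho)\le\epsilon/2$, then $\|\hat\rho\|\ge1-\epsilon/2$. Replacing each $\hat\sigma_i$ by its top eigenprojection therefore moves $\hat\rho$ by at most $\epsilon/2$. ∎

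The third row recovers the polynomial-time guarantee of [14], with worse exponents and with homodyne as well as heterodyne detection.

## 4. Computational hardness

Consider the following problem for a fixed constant $b$. We are given a basis matrix $\mathbf A=OZ$ of the lattice $\mathcal L=O\mathbb Z^n$, where $O$ is orthogonal, $Z$ is unimodular and $\|\mathbf A\|\le n^b$. We must find an orthonormal basis of $\mathcal L$. This is the lattice isomorphism problem for $\mathbb Z^n$ with a short basis, whose presumed hardness is used in cryptography [5, 7].

In this section a learner is a quantum algorithm that may measure its copies jointly. Each mode is supplied on qubits, with position discretized to polynomially many bits.

**Theorem 4.1 (Hardness for unbounded $E$).** *Suppose a learner runs in time $\mathrm{poly}(n,H)$. Suppose that, for every pure GE state satisfying E1, it outputs a state of the form (1.1) within trace distance $10^{-3}$, with probability at least $2/3$. Then, for every $b$, the lattice problem above can be solved in quantum polynomial time.*

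The proof, in Appendix A.7, applies the unknown rotation to a product of GKP states [9]. Any frame in which the result is nearly a product must reveal the axes of $\mathcal L$.

## 5. Discussion

For inputs of bounded energy, pure GE states can be learned in polynomial time, whatever their spectrum and however close the inputs are to Gaussian. Under the lattice assumption, the polynomial sample bound of [21] cannot be matched in running time at all energies.

Our exponents are large, and we make no claim that the algorithm is practical. We do not know whether time $f(E)\,\mathrm{poly}(H/\epsilon)$ is possible for some function $f$, or whether mixed inputs can be learned in polynomial time. Theorem 4.1 applies only to learners whose output has the form (1.1). Inputs that are entangled within small blocks of modes would need a different separation argument.

## Appendix A. Delayed proofs

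We use two elementary facts. First, coupling geometric distributions monotonically gives
$$d_{\rm tr}(\tau_m,\tau_{m'})\le|m-m'|. \tag{A.1}$$
Second, if $\sigma\succeq0$ is trace class and $0\preceq Q\preceq I$, then Cauchy–Schwarz and $(I-Q)^2\preceq I-Q^2$ give
$$\|\sigma-Q\sigma Q\|_1\le2\big(\operatorname{tr}\sigma\cdot\operatorname{tr}\sigma(I-Q^2)\big)^{1/2}. \tag{A.2}$$

### A.1. Proof of Lemma 3.2

The principal logarithm gives $A=e^{\Omega Q}$, with $Q$ real symmetric and $\|Q\|\le2\|A-I\|\le1$. The unitaries $U_y=\exp(-\frac{iy}2R^TQR)$ satisfy $U_y^\dagger RU_y=e^{y\Omega Q}R$.

Let $\psi$ be a unit vector with $\mathcal E=\sum_j\|R_j\psi\|^2<\infty$. By approximation we may take $\psi$ to be a Schwartz function. For $0\le y\le1$,
$$\Big|\frac d{dy}\langle\psi,U_y\psi\rangle\Big|=\frac12\Big|\sum_{j,k}Q_{jk}\langle R_j\psi,R_kU_y\psi\rangle\Big|\le\frac12\|Q\|e^{\|Q\|}\mathcal E\le e\|A-I\|\,\mathcal E.$$
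So $\psi$ and $U_1\psi$ are at trace distance at most $(2e\|A-I\|\mathcal E)^{1/2}$.

A displacement by $v$ is an operator $W(t)$ with $|t|=|v|$, and $\|W(t)\psi-\psi\|\le|v|\mathcal E^{1/2}$. The triangle inequality and unitary invariance prove the lemma for pure states. Convexity and Jensen's inequality extend it to mixed states. ∎

### A.2. Proof of Proposition 3.5

The hypotheses give $\operatorname{tr}\rho'|R|^2\le5\Lambda^2(H+1)\le\Lambda^3$. Hence $p:=\operatorname{tr}\rho_i'(I-P_K)\le\Lambda^3/K$.

Given $u$, the mean of $e^{i(y-\hat\mu\cdot t)}$ is $\chi_{\rho_i'}(u)$. The disc has area $2\pi\cdot24K$. So Lemma B.1 shows that each entry of $\mathbb EY$ is within $4e^{-K}$ of the corresponding entry of $P_K\rho_i'P_K$. Also $\|Y\|_F\le24K\sqrt{K+1}$.

Let $\sigma_K=P_K\rho_i'P_K/(1-p)$. Projection onto the convex set of density matrices does not increase the Frobenius distance to $\sigma_K$. Therefore
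$$\mathbb E\|\hat\sigma_i-\sigma_K\|_1\le\sqrt{K+1}\Big(\frac{24K\sqrt{K+1}}{\sqrt N}+4(K+1)e^{-K}+p\Big)\le\frac C\Lambda.$$
By (A.2), $\|\sigma_K-\rho_i'\|_1\le p+2\sqrt p\le C/\Lambda$. ∎

### A.3. Proof of Lemma 3.6

*Regularity.* On $|t|\le r_0$, assumption E1 bounds the second derivative of $\log\varphi$ by $CH$ and the third by $CH^{3/2}$. By (2.1) and (2.3), it follows that $\|\Delta_{il}\|\le\Lambda^2$. This gives $\|B_i-\nu_iI\|\le\beta J\Lambda^2=\delta$. Evaluating (2.3) at $t=S^{-T}\iota_iu$ also shows that $g_i$ is $\Lambda^3$-Lipschitz on $|u|\le2r$.

*A witness.* Suppose that $\|g_i(u)-\nu_iI\|\le\kappa$ for all $|u|\le r$. Since $F_i(-u)=\overline{F_i(u)}$, the even and odd parts of $g_i$ are the real and imaginary parts of $\nabla^2F_i$. Thus $\|\nabla^2F_i-\nu_iI\|\le2\kappa$ on the disc.

As $\nabla F_i(0)=0$, Taylor's formula gives $|F_i(u)-\nu_i|u|^2/2|\le\kappa$. The function $e^{-z}$ is 1-Lipschitz on $\operatorname{Re}z\ge0$, so $\rho_i$ is $\kappa$-flat.

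Consequently, each input that is not flat has a point $u_i$ with $|u_i|\le r$ and $\|g_i(u_i)-\nu_iI\|>\kappa$.

*A separating frequency.* Fix such an $i$ and any $j\ne i$. Call $t$ *good* if $|S_i^Tt-u_i|\le h$ and $|S_j^Tt|\le h$.

Let $y$ be the projection of a uniform point $t$ of the ball onto the four-dimensional range of $[S_i\ S_j]$. Its density is proportional to $(1-|y|^2/r_0^2)^{n-2}$, and is at least $1/2$ on $|y|\le r_0/(2\sqrt n)$.

The map $y\mapsto(S_i^Ty,S_j^Ty)=(S_i^Tt,S_j^Tt)$ has singular values in $[\Lambda^{-1/2},\Lambda^{1/2}]$. So the good values of $y$ form a set of volume at least $\pi^2h^4\Lambda^{-2}$, contained in $|y|\le3r\Lambda^{1/2}\le r_0/(2\sqrt n)$. Hence $t$ is good with probability at least $h^4\Lambda^{-2}$.

Except with probability $n^2e^{-\Lambda}\le0.01$, every pair $(i,j)$ under consideration has a good $t_l$. For that index, the Lipschitz bound gives
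$$\|\Delta_{il}\|\ge\kappa/2,\qquad\|\Delta_{jl}\|\le\kappa^2\Lambda^{-2}.$$

*Anticoncentration.* Condition on the frequencies. The polynomial $\mathcal P(\theta)=\det B_i-\det B_j$ has degree at most two. Its coefficients of $\theta_l$ and $\theta_l^2$ are
$$\beta(\nu_i\operatorname{tr}\Delta_{il}-\nu_j\operatorname{tr}\Delta_{jl})\qquad\text{and}\qquad\beta^2(\det\Delta_{il}-\det\Delta_{jl}).$$
A real symmetric $2\times2$ matrix satisfies $\|\Delta\|^2\le(\operatorname{tr}\Delta)^2-2\det\Delta$. So either $|\operatorname{tr}\Delta_{il}|\ge\kappa/4$ or $|\det\Delta_{il}|\ge3\kappa^2/32$.

In both cases one of the two coefficients has modulus at least $\beta^2\kappa^2/16$. Correlating $\mathcal P$ with $\theta_l$ or with $\theta_l^2-\frac13$ then gives $\|\mathcal P\|_{L^2}\ge c\beta^2\kappa^2$.

The Carbery–Wright inequality [6] states that a non-zero polynomial of degree at most two, under any log-concave distribution, satisfies $\mathbb P(|\mathcal P|\le z\|\mathcal P\|_{L^2})\le C\sqrt z$. Take $z=\Lambda^{-6}$. Except with probability $Cn^2\Lambda^{-3}\le0.01$, all the pairs satisfy $|d_i^2-d_j^2|\ge c\beta^2\kappa^2\Lambda^{-6}$. Since $d_i+d_j\le\Lambda$, the gap is at least $\gamma$. ∎

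### A.4. Proof of Proposition 3.7

*Sampling error.* At each of $0,t_1,\dots,t_J$, the three sample averages in (2.2) have mean squared Frobenius error at most $H^2/M$. By Chebyshev's inequality and a union bound, with probability at least $0.99$ all these errors are at most $\eta\Lambda^{-2}$.

Then $\|\hat G-G\|\le\eta/2$ at these points, so $\|\hat B-B\|\le\eta$. Also $|\hat\mu-\mu|\le\eta$. We work on this event and on the event of Lemma 3.6.

We have $B\succeq\frac14SS^T\succeq I/(4\Lambda)$ and $\|B\|\le H+1$. So the eigenvalues of $\hat B$ lie in $[1/(5\Lambda),\Lambda]$. The numbers $\hat d_k$ are the singular values of $\hat B^{1/2}\Omega\hat B^{1/2}$, so they are at least $1/(5\Lambda)$. It follows that $\|\hat S^{-1}\|^2=\|\hat S\|^2\le5\Lambda^2$.

*Comparing the two frames.* This is a perturbation argument for Williamson's theorem; compare [13]. Relabel so that both $(d_i)$ and $(\hat d_k)$ are increasing, and put $D=\bigoplus_id_iI_2$.

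The matrix $L=\bigoplus_i(B_i/d_i)^{1/2}$ is symplectic, with $\|L-I\|\le C\delta$ and $B=SLDL^TS^T$. So $T=\hat S^{-1}SL$ is symplectic and $\|TDT^T-\hat D\|\lesssim\eta$. Multiplying on the right by $\Omega T$ gives
$$\|TD\Omega-\hat D\Omega T\|\lesssim\eta.$$

Write $T=T_++T_-$ with $T_\pm=\frac12(T\mp\Omega T\Omega)$. Then $T_+$ commutes with $\Omega$ and $T_-$ anticommutes with it. Splitting the last estimate in the same way, and reading off the $2\times2$ blocks, we obtain
$$|d_j-\hat d_k|\,\|(T_+)_{kj}\|\lesssim\eta,\qquad(d_j+\hat d_k)\,\|(T_-)_{kj}\|\lesssim\eta. \tag{A.3}$$

Since $d_j\ge\frac14$, we get $\|T_-\|\lesssim\eta$. The identity $T\Omega T^T=\Omega$ now gives $\|T_+T_+^T-I\|\lesssim\eta$. So $T$ is within $\lesssim\eta$ of an orthogonal matrix, and Weyl's inequality gives $|d_k-\hat d_k|\lesssim\eta$. For $c_1$ large, this difference is at most $\gamma/2$.

Divide the indices into *clusters*, namely maximal runs in which consecutive $d_i$ differ by less than $\gamma$. If $k$ and $j$ lie in different clusters, then (A.3) gives $\|(T_+)_{kj}\|\lesssim\eta/\gamma=\delta$.

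Delete these blocks from $T_+$, and let $O$ be the polar factor of the result. Then $O$ is orthogonal, commutes with $\Omega$, and is block diagonal over the clusters. Moreover, $A=\hat S^{-1}SO^T$ is symplectic with $\|A-I\|\lesssim\delta$.

*Comparing the states.* Let $\pi=U_{O,0}(\bigotimes_i\rho_i)U_{O,0}^\dagger$. Then $\rho'=U_{A,v}\pi U_{A,v}^\dagger$ with $v=\hat S^{-1}(\mu-\hat\mu)$, and $\operatorname{tr}\pi|R|^2=2\sum_i\nu_i\le H$. Lemma 3.2 gives $d_{\rm tr}(\rho',\pi)\lesssim\sqrt\delta$.

The state $\pi$ is a product over clusters. In a cluster with more than one index, every input is flat by Lemma 3.6. Since $|d_i-\nu_i|\le\delta$, the numbers $m_i$ in that cluster differ by at most $n\gamma+2\delta$.

By F($\kappa$) and (A.1), the product of these inputs is within $\lesssim\delta$ of a tensor power of a single thermal state. That state is Gaussian, with mean zero and scalar covariance, so it is fixed by the corresponding block of $O$. Hence $\pi$ is within $\lesssim\delta$ of a product of single-mode states. ∎

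### A.5. Proof of Theorem 3.4

Work on the event of Proposition 3.7. Choose $c_1$ large enough that the first term in Lemma 3.1 is at most $1/\Lambda\le\epsilon/4$.

By Proposition 3.5, the second term has expectation at most $Cn/\Lambda\le C\epsilon/C_0$. For $C_0$ large, Markov's inequality bounds it by $\epsilon/4$ with probability at least $0.99$. ∎

### A.6. Proof of Theorem 3.8

Put $\lambda=\delta^2\Lambda^{-10}$, and let $\sigma^\flat$ and $m'\in[m/2,m]$ be as in Lemma B.2. We use that lemma with an order $q\le\Lambda^3$, specified below. Its error term is at most $\Lambda^{C'q}(\kappa+e^{-\Lambda^6})$, where $C'$ depends only on $c_1$.

We will have $q=O(E+1)$ in case (a) and $q=O((E+1)^2\log\Lambda)$ in case (b). So, for $C_1$ and $C_0$ large, every product $w$ of at most $q$ factors $a,a^\dagger$ satisfies
$$|\operatorname{tr}\sigma^\flat w-\operatorname{tr}\tau_{m'}w|\le\alpha:=\delta^3\Lambda^{-q}. \tag{A.4}$$

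**(a) Pure states.** Let $k=\lceil8E\rceil+6$ and $q=4k$. Here $\sigma^\flat=|\psi\rangle\langle\psi|$ for a vector $\psi$ that need not be normalized.

Suppose first that $m'\ge\frac14$. Take the polynomials $e_{jl}$ of Lemma B.3, with parameter $m'$ and $0\le j,l<k$. The moduli of the coefficients of $e_{jl}$ sum to at most $(8(E+1))^k\le\Lambda^k$. This follows from $p!\le\sqrt{j!\,l!}$, from $\sum_p\binom jp\binom lp\le4^k$, and from $(m')^{-l/2}\le2^k$.

By (A.4) and Lemma B.3, the Gram matrix of the $k^2$ vectors $v_{jl}=e_{jl}\psi$ is entrywise within $\Lambda^{2k}\alpha$ of the identity. Hence it is at least $\frac12I$. In the same way,
$$\langle v_{jl},\mathsf Nv_{jl}\rangle\le(2E+1)k+1.$$
Lemma B.4 now gives
$$\tfrac14k^2(k^2-1)\le k^2\big((2E+1)k+1\big).$$
This is false for $k\ge8E+6$. Therefore $m'<\frac14$.

If $m'>0$, apply Lemma B.4 to the two vectors $\psi$ and $a\psi/\sqrt{m'}$. By (A.4), their Gram matrix is at least $(1-2\alpha/m')I$. Since $\operatorname{tr}\tau_{m'}a^{\dagger2}a^2=2(m')^2$, their total energy is at most $3m'+2\alpha/m'$. Thus
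$$1-2\alpha/m'\le\tfrac34+2\alpha/m',$$
which gives $m'\le16\alpha$.

In all cases $m\le32\alpha$. Both $\sigma$ and $\tau_m$ have vacuum probability at least $1-m$. So $d_{\rm tr}(\sigma,\tau_m)\le2\sqrt m\le\delta$.

**(b) Mixed states.** Let $K'=\lceil C''(E+1)\log\Lambda\rceil$, where $C''$ is large in terms of $c_1$. Let $k=200\lceil E+1\rceil K'$ and $q=2k$.

For $|u|^2\le48K'$, expand $e^{iu\cdot R}$ to order $2k-1$. The remainder is bounded in modulus by $(u\cdot R)^{2k}/(2k)!$. The coefficients of $a$ and $a^\dagger$ in $u\cdot R$ have total modulus $\sqrt2|u|$. So (A.4) and the Gaussian moment formula give
$$|\chi_{\sigma^\flat}(u)-\chi_{\tau_{m'}}(u)|\le\alpha e^{\sqrt2|u|}+\frac2{k!}\Big(\frac{(m'+\frac12)|u|^2}2\Big)^k\le\alpha e^{10\sqrt{K'}}+2e^{-k}\le3e^{-K'}.$$

By Lemma B.1, each entry of $P_{K'}(\sigma^\flat-\tau_{m'})P_{K'}$ is at most $CK'e^{-K'}$ in modulus. So this matrix has trace norm at most $\delta^3$. Also
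$$\operatorname{tr}\tau_{m'}(I-P_{K'})\le e^{-K'/(E+1)}\le\delta^3.$$
Since $\operatorname{tr}\sigma^\flat\le1+\alpha$, we get $\operatorname{tr}\sigma^\flat(I-P_{K'})\le3\delta^3$. By (A.2), $\|\sigma^\flat-\tau_{m'}\|_1\le C\delta^{3/2}$.

It remains to undo the damping. With $s$ and $Z$ as in Lemma B.2, we have $I-s^{\mathsf N}\preceq\lambda\mathsf N$. So (A.2) gives $\|\sigma-Z\sigma^\flat\|_1\le2\sqrt{\lambda m}$. Moreover $1-Z\le\lambda m$ and $m-m'\le\lambda m(m+1)$. Combining these bounds with (A.1) gives $d_{\rm tr}(\sigma,\tau_m)\le\delta$. ∎

### A.7. Proof of Theorem 4.1

Let $s=\lceil Cn^2\|\mathbf A\|\rceil$ with $C$ large, and let $\ell=2\pi s$. Consider the wave function
$$\Psi(x)\propto\sum_{v\in\mathcal L}\exp\Big(-\frac{|v|^2}{2s^2}-\frac{|x-\ell v|^2}2\Big),\qquad x\in\mathbb R^n.$$
It is a product in the coordinates $O^Tx$, so it is a GE state. Each factor is a superposition of coherent states with Gaussian weights. The triangle inequality then shows that E1 holds with $H=\mathrm{poly}(s)=\mathrm{poly}(n)$.

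*Preparation.* For $s$ this large, the sampler of [8] draws from $p(v)\propto e^{-|v|^2/s^2}$ on $\mathcal L$, with total variation error $n^{-\omega(1)}$. It chooses the integer coordinates of $v$ one at a time. Each comes from a one-dimensional discrete Gaussian, supported on polynomially many points, whose center is computed from the earlier choices. Running it coherently and uncomputing the centers prepares $\sum_v\sqrt{p(v)}|v\rangle$, with error $n^{-\omega(1)}$.

In a second register, prepare the Gaussian wave packet centered at $\ell v$. We then erase $v$, in the manner of [18]. The vector $\mathbf A^Tv$ is integral and determines $v$. It equals the rounding of $\mathbf A^Tx/\ell$, except on a set of weight $n^{-\omega(1)}$.

We can therefore supply the learner with polynomially many copies of $\Psi$. Suppose it returns $\hat\rho$, with symplectic matrix $\hat S$, within trace distance $10^{-3}$ of $\Psi$.

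*The characteristic function.* For one factor of $\Psi$, use coordinates $t=(w_1/s,\,2\pi sw_2)$. Gaussian integration and Poisson summation give
$$\chi(w)=c_s\,e^{-w_1^2/4s^2}\sum_{(l,j)\in\mathbb Z^2}(-1)^{lj}\,e^{-j^2/4s^2}\,e^{-\pi^2s^2|w-(l,j)|^2},$$
where $c_s=1+O(e^{-s^2})$.

The terms other than the nearest lattice point contribute $O(e^{-s^2})$. Replacing $j^2$ by $w_2^2$ in the remaining term costs $O(s^{-2})$. Using the same scaling on all $n$ modes, and putting $\Gamma=\mathcal L\times\mathcal L$, we obtain
$$\big||\chi_\Psi(w)|-\Theta(w)\big|\le Cns^{-2},\qquad\Theta(w)=\exp\Big(-\frac{|w|^2}{4s^2}-\pi^2s^2\operatorname{dist}(w,\Gamma)^2\Big).$$

*Recovering the axes.* Let $\Pi_k$ be the matrix $\hat S^{-T}\iota_k\iota_k^T\hat S^T$, expressed in the $w$ coordinates. These matrices are idempotent, have trace two and sum to $I$. They also satisfy $\Pi_k^T\Omega=\Omega\Pi_k$, because the change of coordinates only rescales the symplectic form.

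The product form of $\hat\rho$ gives $|\chi_{\hat\rho}(\Pi_kw)|\ge|\chi_{\hat\rho}(w)|$. Hence $\Theta(\Pi_kw)\ge\Theta(w)-0.005$.

If $w\in\Gamma$ and $|w|\le2s$, then $\Theta(w)\ge1/e$, so $\Theta(\Pi_kw)\ge0.98\,\Theta(w)$. Taking logarithms,
$$|\Pi_kw|^2+4\pi^2s^4\operatorname{dist}(\Pi_kw,\Gamma)^2\le|w|^2+0.09s^2. \tag{A.5}$$

Apply (A.5) to a lattice point nearest to $s$ times a top right singular vector of $\Pi_k$. The rounding error is at most $\sqrt n\le s/100$, so we get $\|\Pi_k\|\le1.1$.

Next apply (A.5) to the orthonormal basis $(Oe_i,0),(0,Oe_i)$ of $\Gamma$. In that basis, each column of $\Pi_k$ is within $1/s$ of an integer vector. So $\Pi_k$ is within $\sqrt{2n}/s$ of an integer matrix $\Pi_k^\circ$. By integrality, the matrices $\Pi_k^\circ$ satisfy exactly the algebraic identities listed above.

Since $\|\Pi_k^\circ\|<\sqrt2$, every row and column of $\Pi_k^\circ$ has at most one non-zero entry, equal to $\pm1$. An idempotent matrix with this property is a coordinate projection. It has rank two and commutes with $\Omega$, so its range is spanned by $(Oe_i,0)$ and $(0,Oe_i)$ for a single $i$. Every $i$ occurs, because $\sum_k\Pi_k^\circ=I$.

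Thus the top singular vector of the position block of $\Pi_k$ is within $C\sqrt n/s$ of $\pm Oe_i$. Multiplying by $\mathbf A^T$ and rounding recovers the integer vector $\pm\mathbf A^TOe_i$ exactly. These vectors determine an orthonormal basis of $\mathcal L$. ∎

## Appendix B. Auxiliary lemmas

**Lemma B.1 (Truncated inversion).** *Let $\sigma$ be a trace-class operator on one mode, let $K\ge1$, and let $0\le j,l\le K$. Then*
$$\Big|\langle j|\sigma|l\rangle-\frac1{2\pi}\int_{|u|^2\le48K}\chi_\sigma(u)\langle j|W(-u)|l\rangle\,du\Big|\le4e^{-K}\|\sigma\|_1.$$

*Proof.* The integral over all of $\mathbb R^2$ equals $\langle j|\sigma|l\rangle$, by Plancherel's formula for the Weyl transform. Write $W(-u)=e^{za^\dagger-\bar za}$, where $|z|^2=|u|^2/2$. Then
$$\sum_{j,l}\langle j|W(-u)|l\rangle\frac{x^jy^l}{\sqrt{j!\,l!}}=\exp\big(-|z|^2/2+xz-y\bar z+xy\big).$$
Apply Cauchy's estimate on $|x|=|y|=\sqrt K$, and use $j!\le K^j$. This gives
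$$|\langle j|W(-u)|l\rangle|\le e^{-|z|^2/2+2\sqrt K|z|+K}\le e^{5K-|u|^2/8}.$$
Integrate this bound over $|u|^2>48K$, using $|\chi_\sigma|\le\|\sigma\|_1$. ∎

**Lemma B.2 (Damped moments).** *Let $\sigma$ be $\kappa$-flat with mean photon number $m$, and let $0<\lambda\le1/(m+1)$. Put*
$$s=\frac1{1+\lambda},\quad Z=\frac1{1+m(1-s)},\quad m'=\frac m{1+\lambda(m+1)},\quad\sigma^\flat=Z^{-1}s^{\mathsf N/2}\sigma s^{\mathsf N/2}.$$
*Then, for $q\ge1$, every product $w$ of at most $q$ factors $a,a^\dagger$, including the empty product, satisfies*
$$|\operatorname{tr}\sigma^\flat w-\operatorname{tr}\tau_{m'}w|\le(Cq^2/\lambda)^q\big(\kappa+e^{-r^2/4\lambda}\big).$$

*Proof.* The same damping sends $\tau_m$ to $\tau_{m'}$. Coherent states satisfy $s^{\mathsf N/2}|z\rangle=e^{-(1-s)|z|^2/2}|\sqrt s\,z\rangle$. Writing $z=(X_1+iX_2)/\sqrt2$ for the heterodyne outcome of $\sigma$, we obtain
$$\operatorname{tr}\sigma^\flat a^ja^{\dagger l}=Z^{-1}s^{-1-(j+l)/2}\,\mathbb E_\sigma\big[z^j\bar z^le^{-\lambda|z|^2}\big]. \tag{B.1}$$

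Let $\xi\sim\mathcal N(0,\lambda I_2)$ and $\zeta=(\xi_1+i\xi_2)/\sqrt2$. For complex $x,y$, Gaussian integration gives
$$e^{xz+y\bar z-\lambda|z|^2}=\mathbb E_\xi\big[e^{i\xi\cdot X}\,\Upsilon\big],\qquad\Upsilon=\exp\Big(\frac{xy-i(x\zeta+y\bar\zeta)}\lambda\Big).$$
When $|x|=|y|=\sqrt\lambda$, we have $|\Upsilon|\le e^{1+2|\zeta|/\sqrt\lambda}$, so $\mathbb E|\Upsilon|^2\le C$.

The heterodyne characteristic functions of $\sigma$ and $\tau_m$ differ by at most $\kappa$ on $|\xi|\le r$, and by at most $2$ elsewhere. Also $\mathbb P(|\xi|>r)=e^{-r^2/2\lambda}$. By Cauchy–Schwarz, the expectations of $e^{xz+y\bar z-\lambda|z|^2}$ under the two states differ by at most $C(\kappa+e^{-r^2/4\lambda})$.

By Cauchy's estimate in $x$ and $y$, the expectations in (B.1) for the two states differ by at most
$$C\,j!\,l!\,\lambda^{-(j+l)/2}\big(\kappa+e^{-r^2/4\lambda}\big).$$
Finally, $Z,s\ge\frac12$. By Wick's theorem, $w$ is a signed sum of at most $q!$ monomials $a^ja^{\dagger l}$ with $j+l\le q$. ∎

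**Lemma B.3 (Orthonormal polynomials for a thermal state).** *For $m>0$, define*
$$e_{jl}=\big(j!\,l!\,(m+1)^jm^l\big)^{-1/2}\sum_{p=0}^{\min(j,l)}\binom jp\binom lp\,p!\,(-m)^p\,a^{\dagger(j-p)}a^{l-p}.$$
*Then $\operatorname{tr}\tau_me_{jl}^\dagger e_{j'l'}=\delta_{jj'}\delta_{ll'}$ and $\operatorname{tr}\tau_me_{jl}^\dagger\mathsf Ne_{jl}=(m+1)j+m(l+1)$.*

*Proof.* Let $b_1,b_2$ be the annihilation operators of two modes, and put $\mathsf A=\sqrt{m+1}\,b_1+\sqrt m\,b_2^\dagger$. A two-mode squeezed vacuum has marginal $\tau_m$. So the moments of $a$ in $\tau_m$ equal those of $\mathsf A$ in the vacuum $|0,0\rangle$.

The commutation relations give
$$e^{-mxy}e^{x\mathsf A^\dagger}e^{y\mathsf A}|0,0\rangle=e^{x\sqrt{m+1}\,b_1^\dagger+y\sqrt m\,b_2^\dagger}|0,0\rangle.$$
Applying $\partial_x^j\partial_y^l$ at zero shows that $e_{jl}(\mathsf A,\mathsf A^\dagger)|0,0\rangle=|j,l\rangle$. These vectors are orthonormal, and $\langle j,l|\mathsf A^\dagger\mathsf A|j,l\rangle=(m+1)j+m(l+1)$. ∎

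**Lemma B.4 (Energy of nearly orthogonal vectors).** *If single-mode vectors $v_1,\dots,v_p$ have Gram matrix at least $gI$, then*
$$\sum_j\langle v_j,\mathsf Nv_j\rangle\ge g\,p(p-1)/2.$$

*Proof.* We may assume $g>0$. The operator $\sum_j|v_j\rangle\langle v_j|$ has the same non-zero eigenvalues as the Gram matrix. So it dominates $g\Pi$, where $\Pi$ is the rank-$p$ projection onto the span of the vectors. By Ky Fan's minimum principle, $\operatorname{tr}\Pi\mathsf N\ge0+1+\dots+(p-1)$. ∎
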